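\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short construction of Dehn monsters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miasnikov and Osin used the Golod--Shafarevich theorem to construct infinite recursively presented groups in which it is impossible to list infinitely many elements without repetition. We give a short self-contained proof that such groups exist, based on the pigeonhole principle and a count of linear equations. A second elementary argument shows that our groups are non-amenable if the number of generators is chosen suitably.
\end{abstract}

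\maketitle

\section{Introduction}

Throughout the paper $X$ is a finite set and $F=F(X)$ is the free group on $X$, whose elements are regarded as reduced words. A group generated by $X$ is \emph{recursively presented} if it can be defined by a computably enumerable set of relators $R\subseteq F$. It is \emph{algorithmically finite} if every infinite computably enumerable subset of $F$ contains two distinct words that represent the same element of the group. The latter property does not depend on $X$, since a computable list of pairwise distinct elements can be rewritten in any other finite set of generators. Following \cite{MO}, an infinite group with both properties is called a \emph{Dehn monster}.

The classical examples of Novikov \cite{Nov} and Boone \cite{Boo} show that equality of words in a group need not be decidable. In a Dehn monster the failure is much more drastic: the group is infinite, yet no algorithm exhibits infinitely many different elements of it. The purpose of this note is to give a simple proof of the main result of \cite{MO}.

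\begin{thm}[Miasnikov--Osin]\label{main}
There exists an infinite recursively presented algorithmically finite group.
\end{thm}

The original proof adapts Post's construction of a simple set \cite{Post}: for each computably enumerable set of words, one relator is imposed that identifies two of its members. The difficulty is to keep the group infinite. In \cite{MO} this is achieved by means of the Magnus embedding, the Zassenhaus filtration, and the Golod--Shafarevich theorem \cite{GS,Vin}. Khoussainov and Miasnikov \cite{KhM} and Klyachko and Mongush \cite{KM} later obtained residually finite examples (see also \cite{AH}). The simplest proof known to us is that of \cite{KM}. It imposes homogeneous relations on a free associative algebra, invokes the Golod--Shafarevich theorem for the quotient, and then passes to a group of matrices over it.

We keep the idea of Post, Miasnikov, and Osin for choosing relators, and replace the proof of infiniteness. Our $k$th relator lies in the subgroup obtained from $F$ by passing $k$ times to the subgroup generated by squares. We show that the resulting group is infinite by finding linearly independent functions on it, one at a time. The $n$th function is a solution of a linear system with about $3n/2$ unknowns and at most $n/2$ equations, so it can be chosen outside the span of the previous ones. No associative algebras, power series, or recursive inequalities are involved. The entire proof is in Section \ref{sec:constr}. Beyond linear algebra, it uses only that the computably enumerable sets can be listed effectively and that finite index subgroups of finitely generated groups are finitely generated.

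Applying the definition to the powers of a word, one sees that every Dehn monster is a torsion group. Thus any proof of Theorem \ref{main} contains a solution of the general Burnside problem, first solved by Golod \cite{Gol}. Elementary solutions such as \cite{Osi} use relators that are large powers. Here we have no control over the form of the relators, and Theorem \ref{infinite} below makes no such assumption. We do not address the question from \cite{MO} of whether a Dehn monster can be finitely presented; an infinite finitely presented torsion group was recently announced in \cite{OAI}.

Miasnikov and Osin actually proved the following stronger statement, which they used to show that the equality problem can be decidable only on exponentially negligible sets of words.

\begin{thm}[Miasnikov--Osin]\label{nonam}
There exists a non-amenable Dehn monster.
\end{thm}

Their proof relies on the non-amenability of all Golod--Shafarevich groups, which comes from the construction of infinite quotients with property (T) in \cite{EJ}. In Section \ref{sec:nonam} we prove Theorem \ref{nonam} directly, by a ping-pong argument modelled on the work of Burger \cite{Bur}, Shalom \cite{Sha}, and Kassabov \cite{Kas} on relative property (T). That section is not needed for Theorem \ref{main}.

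\section{Construction}\label{sec:constr}

\subsection{Sparse presentations}

Let $F_0=F$, and let $F_{k+1}$ be the subgroup generated by the squares of all elements of $F_k$.

\begin{lemm}\label{squares}
The subgroups $F_k$ have finite index in $F$ and are computably enumerable uniformly in $k$.
\end{lemm}

\begin{proof}
If $F_k$ has finite index, then it is finitely generated. Hence $F_k/F_{k+1}$ is a finitely generated group in which all squares are trivial, so it is abelian and finite. To enumerate $F_{k+1}$, enumerate $F_k$ and form all products of squares.
\end{proof}

\begin{defi}
A presentation $\langle X\mid r_1,r_2,\ldots\rangle$ is \emph{sparse} if $|X|\ge 3$ and $r_k\in F_k$ for every $k\ge 1$. Some of the relators may be trivial.
\end{defi}

\begin{thm}\label{infinite}
A group $G$ given by a sparse presentation is infinite.
\end{thm}

\begin{proof}
Let $\Z_2$ be the field of two elements and $\mathcal F$ the vector space of all functions $F\to\Z_2$. The group $F$ acts linearly on $\mathcal F$ by $(gf)(h)=f(hg)$. We construct subspaces $0=V_0\subset V_1\subset V_2\subset\ldots$ of $\mathcal F$ with $\dim V_n=n$ and the following properties, where $V_t$ stands for $V_{\lfloor t\rfloor}$:
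\begin{enumerate}
\item[(a)] $(g-1)V_n\subseteq V_{n/2}$ for all $g\in F$; in particular, $V_n$ is $F$-invariant.
\item[(b)] Every $r_k$ acts trivially on $V_n$.
\end{enumerate}
This suffices. Indeed, the kernel of the action of $F$ on $V_n$ is normal and contains all $r_k$, so the elements of $V_n$ descend to functions on $G$. Hence $|G|\ge n$ for every $n$.

Suppose that $V_0,\ldots,V_{n-1}$ have been constructed. Let $m=\lfloor n/2\rfloor$ and
$$
E=\{f\in\mathcal F\mid (x-1)f\in V_m \text{ for all } x\in X\}.
$$
The functions $(x-1)f\colon h\mapsto f(hx)-f(h)$ record the increments of $f$ along the edges of the Cayley graph of $F$. This graph is a tree, so the increments and the value $f(1)$ can be prescribed arbitrarily, and they determine $f$. Therefore $\dim E=|X|\,m+1\ge 3m+1$.

We claim that for every $k\ge 0$,
\begin{equation}\label{deep}
(g-1)E\subseteq V_{m/2^k}\quad\text{for all } g\in F_k .
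\end{equation}
The elements $g$ satisfying this inclusion form a subgroup, namely the pointwise stabilizer of the image of $E$ in $\mathcal F/V_{m/2^k}$. So it is enough to check generators of $F_k$. For $k=0$ this is the definition of $E$. If \eqref{deep} holds for $k$ and $g\in F_k$, then in characteristic $2$ we get from (a) that
$$
(g^2-1)E=(g-1)^2E\subseteq (g-1)V_{m/2^k}\subseteq V_{m/2^{k+1}},
$$
which proves the claim.

By \eqref{deep}, the condition $(r_k-1)f=0$ imposes at most $m/2^k$ linear equations on $f\in E$. All the relators together impose at most $m/2+m/4+\ldots=m$ equations, so the space of solutions has dimension at least $2m+1\ge n$. Choose a solution $f\notin V_{n-1}$ and set $V_n=V_{n-1}+\Z_2f$. Then (b) holds by the choice of $f$, and (a) holds by \eqref{deep} with $k=0$.
\end{proof}

\subsection{Dehn monsters}

\begin{proof}[Proof of Theorem \ref{main}]
Take any $X$ with $|X|\ge3$, and let $W_1,W_2,\ldots$ be an effective list of all computably enumerable subsets of $F$. For all $k\ge 1$ in parallel, enumerate $W_k$ and $F_k$ and search for distinct words $u,v\in W_k$ with $uv^{-1}\in F_k$. When the first such pair is found, output $r_k=uv^{-1}$ and stop the $k$th search. Let $R$ be the set of all outputs and $G=\langle X\mid R\rangle$.

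By construction, $G$ is recursively presented. Setting $r_k=1$ whenever the $k$th search never ends, we see that $G$ has a sparse presentation, so it is infinite by Theorem \ref{infinite}. Finally, if $W_k$ is infinite, then two of its words lie in the same right coset of the finite index subgroup $F_k$. Hence the $k$th search succeeds, and the two distinct words of $W_k$ that it finds are equal in $G$.
\end{proof}

\begin{rema}
The statement of Theorem \ref{infinite} is not new. Since $r_k$ has degree at least $2^k$ in the Zassenhaus $2$-filtration, it is a special case of the Golod--Shafarevich theorem, and weighing generators against relators is the idea behind that theorem too. The usual proofs derive a recursive inequality for the dimensions of the layers of an algebra, and then solve it using power series or induction; see \cite{Vin,AD,RR}, and \cite{Ols} for a simplified account of Golod's example. In the argument above the growth rate is prescribed in advance by condition (a), so there is no recursion to solve. We have not seen this arrangement elsewhere.
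\end{rema}

\section{Non-amenability of Dehn monsters}\label{sec:nonam}

The monsters constructed above have sparse presentations on any given number $|X|\ge3$ of generators. By F\o lner's criterion, Theorem \ref{nonam} is therefore a consequence of the following.

\begin{prop}\label{doubling}
Let $G=\langle X\mid r_1,r_2,\ldots\rangle$ be a sparse presentation with $|X|=84$. Then $|X\Phi|\ge 2|\Phi|$ for every finite subset $\Phi\subseteq G$.
\end{prop}

\subsection{Sparse relations in a free algebra}

We first repeat the count from Theorem \ref{infinite} in a linear setting. Let $Y$ be an alphabet of six letters, $Y^*$ the set of all words in $Y$, and $A=\Z_2\langle Y\rangle$ the free associative algebra with unit. Denote by $A_j$ the ideal spanned by the words of length at least $j$. The space $\mathcal M$ of all functions $Y^*\to\Z_2$ is a left $A$-module, where $(uf)(w)=f(wu)$ for $u,w\in Y^*$.

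\begin{lemm}\label{module}
For each $k\ge1$, let $P_k\subseteq A_{k+1}$ be a set of at most four elements. Then $\mathcal M$ has an infinite dimensional submodule $V$ annihilated by all $P_k$.
\end{lemm}

\begin{proof}
We construct subspaces $0=V_0\subset V_1\subset\ldots$ of $\mathcal M$ such that $\dim V_n=n$, $yV_n\subseteq V_{n/2}$ for all $y\in Y$, and $P_kV_n=0$ for all $k$. Their union is the required submodule.

Given $V_0,\ldots,V_{n-1}$, let $m=\lfloor n/2\rfloor$ and let $E$ consist of all $f\in\mathcal M$ with $yf\in V_m$ for every $y\in Y$. The value of $f$ at the empty word and the six functions $yf$ can be prescribed arbitrarily and determine $f$, so $\dim E=6m+1$. A word of length at least $k+1$ maps $E$ into $V_{m/2^k}$, since its last letter maps $E$ into $V_m$ and each further letter halves the index. Hence the conditions $P_kf=0$, $k\ge 1$, impose at most $\sum_{k\ge1}4m/2^k=4m$ linear equations on $f\in E$. The solutions form a space of dimension at least $2m+1\ge n$, and we obtain $V_n$ by adjoining to $V_{n-1}$ a solution that does not belong to it.
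\end{proof}

\subsection{Doubling finite sets}

\begin{proof}[Proof of Proposition \ref{doubling}]
There are $42$ words $u\in Y^*$ of length $1$ or $2$. Identify $X$ with the set of $84$ involutions
$$
a_u=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
b_u=\begin{pmatrix}1&0\\u&1\end{pmatrix}
$$
in $GL_2(A)$. This defines a homomorphism $\theta\colon F\to GL_2(A)$. Let $\Gamma_j$ be the kernel of $GL_2(A)\to GL_2(A/A_j)$. We have $\theta(F)\subseteq\Gamma_1$, and the identity $(1+M)^2=1+M^2$ shows that squares of elements of $\Gamma_j$ lie in $\Gamma_{j+1}$ for $j\ge1$. Hence $\theta(F_k)\subseteq\Gamma_{k+1}$. Apply Lemma \ref{module} to the sets $P_k$ of entries of the matrices $\theta(r_k)-1$. For the resulting module $V$, every $r_k$ acts trivially on $V\times V$. Thus $G$ acts linearly on $V\times V$, and
$$
a_u(\varphi,\psi)=(\varphi+u\psi,\ \psi),\qquad b_u(\varphi,\psi)=(\varphi,\ \psi+u\varphi).
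$$

For $f\in V$, let $\nu(f)$ be the length of a shortest word on which $f$ does not vanish, with $\nu(0)=\infty$. Then $\nu(f+f')\ge\min\{\nu(f),\nu(f')\}$, with equality if $\nu(f)\ne\nu(f')$, and $\nu(uf)\ge\nu(f)-|u|$ for every word $u$. Moreover, if $2\le\nu(f)<\infty$ and $i\in\{1,2\}$, we can fix a word $u(f,i)$ of length $i$ such that
$$
\nu\big(u(f,i)f\big)=\nu(f)-i .
$$
Indeed, take the last $i$ letters of a shortest word on which $f$ does not vanish.

Let all elements of $\Phi$ have length at most $L$ with respect to $X$. As $V$ is infinite dimensional, it contains a function $f_0\neq0$ vanishing on the finitely many words of length less than $2L+2$. Put $p=(f_0,0)$. A letter of $X^{\pm1}$ lowers the minimum of $\nu$ over the two coordinates of a pair by at most $2$. So for every $g\in\Phi$, the nonzero pair $gp=(\varphi,\psi)$ satisfies $2\le\min\{\nu(\varphi),\nu(\psi)\}<\infty$. For $i\in\{1,2\}$, define a letter $x(g,i)\in X$ by
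$$
x(g,i)=\begin{cases}
b_{u(\varphi,i)} & \text{if } \nu(\varphi)\le\nu(\psi),\\
a_{u(\psi,i)} & \text{if } \nu(\varphi)>\nu(\psi).
\end{cases}
$$
Let $h=x(g,i)g$ and $hp=(\varphi',\psi')$. In the first case $\varphi'=\varphi$ and $\nu(\varphi')-\nu(\psi')=i$. In the second case $\psi'=\psi$ and $\nu(\varphi')-\nu(\psi')=-i$. Thus $h$ determines $i$ and which of the two cases occurred. The unchanged coordinate then determines the letter $x(g,i)$, and hence $g=x(g,i)^{-1}h$. Therefore the map $(g,i)\mapsto x(g,i)g$ from $\Phi\times\{1,2\}$ to $X\Phi$ is injective.
\end{proof}

\end{document}
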